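# Smoothing and regret of shifted tree ensembles in reinforcement learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reinforcement learning algorithms that discretize the state–action space along a tree are rate-optimal for Lipschitz problems, but gain nothing from further smoothness. T. Randrianarisoa removed the same limitation for Pólya trees in density estimation by averaging shifted copies of one tree. We study episodic Markov decision processes, using this aggregation as a local polynomial basis. Up to logarithmic factors, we determine the minimax regret in both the number of episodes $K$ and the horizon $H$, for $K$ larger than a power of $H$. For rewards and transitions of arbitrary Hölder regularity $\nu>0$ in dimension $d$, it is $H^{2-\gamma}K^{1-\gamma}$ with $\gamma=\nu/(2\nu+d)$. We also find the minimax regret of kernel-based reinforcement learning with Matérn kernels, which answers a COLT 2024 open problem for this family. It is polynomially smaller than the bandit rate $K^{(\nu+d)/(2\nu+d)}$ that has served as the benchmark.

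## 1. Introduction

A standard way to learn in a continuous Markov decision process (MDP) is to partition the state–action space and treat each cell as one entry of a table [15]. Combined with optimistic Q-learning [10], fixed or tree-structured partitions give regret of order $K^{(d+1)/(d+2)}$ for Lipschitz problems in dimension $d$, and this exponent is optimal [18, 19]. The value estimates are piecewise constant, so the bound does not improve for smoother problems.

For bandits with Hölder regularity $\nu$, the optimal regret is $K^{(\nu+d)/(2\nu+d)}$ for every $\nu>0$ [12]. Whether an MDP can be learned at that rate has remained open. Maran, Metelli, Papini and Restelli first studied global polynomial features [13]. They then used local ones [14] to obtain $K^{(\nu+2d)/(2\nu+2d)}$, the best exponent known to us for large $\nu$. The loss comes from the dependence between the data and the estimated value function, which forces a union bound over all the functions the algorithm might produce. Q-learning avoids this union bound, but its analysis needs nonnegative averaging weights, and such weights cannot reproduce quadratic polynomials.

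The same difficulty arises when the transitions lie in a reproducing kernel Hilbert space. For Matérn kernels, the bounds of [24] are sublinear only at high smoothness. Vakili and Olkhovskaya [22] state the rate $H^2K^{(\nu+d)/(2\nu+d)}$, under a hypothesis on how the eigenvalues scale with the domain. This rate is regarded as order-optimal by comparison with kernel bandits [17]. Vakili [21] asked for the minimal growth of the regret in $K$ and $H$.

The Lipschitz limitation of trees is also addressed in the work of Randrianarisoa [16] on density estimation, which extends an observation of Arlot and Genuer [2]. There, one tree is averaged over shifts and the average is iterated. The result is a spline with essentially as many parameters as the tree. Fitting the leaf values, instead of setting them to local means, then makes any degree of smoothness usable. We use these splines as a local polynomial basis for value functions. In control, shifted partitions are known as tile coding [1], and B-spline versions appear in [11].

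We make three contributions. First, we show how to fit such forests without a union bound over value functions. Each leaf regresses on a frozen value function, and a determinant rule decides when to refresh it. Lemma 2 shows that the delay costs only a factor $1+1/H$ per step. Second, we obtain the minimax regret over Hölder classes of every order. Third, we obtain it over Matérn classes with arbitrary initial states.

Several tools are borrowed:

- Stages and the reference–advantage decomposition come from the tabular algorithm of [25].
- Monotone value estimates are used as in [8], and the total variance argument as in [5].
- The refresh rule is inspired by barycentric spanners [4].
- The regression combines the layers of [3], whose robustness to misspecification was exploited in [20], with the uncertainty weights of [26].
- The lower bounds follow the pattern of [9].

Section 2 presents the model, the forests and the algorithm. Section 3 states the results, Section 4 discusses them and Section 5 proves them. Two supporting lemmas are proved in Section 6.

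## 2. Aggregation of a value tree

### 2.1. Framework.

Let $\mathcal S=[0,1]^{d_S}$ and $\mathcal A=[0,1]^{d_A}$ with $d_S,d_A\ge1$. Put $\mathcal Z=\mathcal S\times\mathcal A$ and $d=d_S+d_A$. An episode has $H\ge2$ steps. At step $h$, playing $z=(s,a)$ produces a reward $R\in[0,1]$ with mean $r_h(z)$ and a next state $s'\sim P_h(\cdot\mid z)$. Their joint law depends only on $(h,z)$ and is unknown. We write
$$P_hV(z)=\int V(s')\,P_h(ds'\mid z),\qquad \operatorname{Var}_{h,z}(V)=P_hV^2(z)-(P_hV(z))^2 .$$
The expected reward of a policy $\pi$ from step $h$ onwards is $V_h^\pi$. The optimal values are $Q_h^*=r_h+P_hV^*_{h+1}$ and $V_h^*=\max_aQ_h^*(\cdot,a)$. All values vanish at step $H+1$.

Before episode $k$ the learner chooses a policy $\pi_k$. The environment chooses the initial state $s_1^k$, possibly at random and using the previous episodes. The regret is
$$\mathrm{Reg}_K=\sum_{k=1}^K\big(V_1^*-V_1^{\pi_k}\big)(s_1^k).$$
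For a class $\mathcal C$ of MDPs, let $\mathcal R(\mathcal C)$ be the infimum over algorithms of the supremum of $\mathbb E\,\mathrm{Reg}_K$ over $\mathcal C$ and over initial states.

Fix $\nu>0$ and set $m=\lceil\nu+d/2\rceil$. For a cube $I\subset\mathcal Z$, let $E(g,I)$ be the uniform distance on $I$ from $g$ to the polynomials of degree at most $m$ in each variable. Define
$$[g]_\nu=\sup_I\ E(g,I)/\operatorname{side}(I)^\nu .$$
By Taylor's formula, $[g]_\nu$ is at most a constant times the usual $\nu$-Hölder norm. We consider two classes.

- The **Hölder class** $\mathcal H(\nu,B)$ requires $[r_h]_\nu\le B$ and $[P_hV]_\nu\le B\|V\|_\infty$ for every $h$ and every bounded Borel $V$. It contains the mildly smooth MDPs of [14].
- The **Matérn class** $\mathcal M(\nu,B)$ requires that $P_h$ have a Lebesgue density $p_h(s'\mid z)$. Moreover $r_h$ and every $p_h(s'\mid\cdot)$ must have norm at most $B$ in the Sobolev space $W_2^{\nu+d/2}(\mathcal Z)$. With an equivalent norm, this is the Hilbert space of the Matérn kernel of order $\nu$ [23].

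Constants, including those implicit in $\lesssim$ and $\asymp$, depend only on $\nu,d_S,d_A,B$. We put $L=\log(2KH)$, $\nu_0=(\nu\wedge1)/2$ and $\|x\|_\Lambda^2=x^\top\Lambda x$.

### 2.2. Smoothing of tree estimators.

Let $w=2^{-l}$. A tree of depth $l$ is a function $T_\theta$ equal to $\theta_j$ on the cube $w(j+[0,1)^d)$, $j\in\mathbb Z^d$. Following [16], we aggregate it $m$ times over uniform shifts:
$$F_\theta(z)=\mathbb E\,T_\theta\big(z-w(\Xi_1+\dots+\Xi_m)\big),\qquad \Xi_i\ \text{independent and uniform on }[0,1)^d. \tag{1}$$
The $M=w^{-d}$ dyadic cubes of side $w$ that partition $\mathcal Z$ are called *leaves*. For $z$ in a given leaf, the shifted point can land in $D=(m+1)^d$ cubes. Let $\phi(z)\in\mathbb R^D$ be the vector of the corresponding probabilities. On that leaf $F_\theta=\theta\cdot\phi$, where $\theta$ is restricted to these $D$ cubes, and $\|\phi(z)\|_1=1$.

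A single tree approximates a function with $[g]_\nu\lesssim1$ no better than $w$ in general. The forest achieves $w^\nu$ on each leaf with a bounded number of coefficients (Lemma 1).

### 2.3. The FFI algorithm.

A *visit* to $(h,I)$ is an episode in which $z_h^k$ lies in the leaf $I$. Our algorithm, Frozen Forest Iteration (FFI), uses two devices.

**Clocks.** A clock with tolerance $\rho\in(0,1]$ divides the visits to $(h,I)$ into consecutive *periods*. It stores a matrix $A$ with columns $a_1,\dots,a_D$, initially the identity. After each visit it computes
$$c_j=\sum_{k\ \text{in the current period}}\big|(A^{-1}\phi(z_h^k))_j\big|,\qquad j\le D .$$
If $\max_jc_j\ge\rho$, the visit *closes* the period. For one maximizing $j$, the column $a_j$ is then increased by $\sum_k\operatorname{sign}\big((A^{-1}\phi(z^k_h))_j\big)\phi(z_h^k)$, the sum running over that period.

**Runs.** A run reads consecutive visits to $(h,I)$. It is specified by $\iota\in\{0,1\}$ and by a function $G$ with $|G|\le H$, both fixed before its first outcome is seen. It estimates $g=\iota r_h+P_hG$ from the responses $y=\iota R+G(s')$. Below, $C_0$ and $C_1$ are large constants.

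1. *Warm-up.* The first $n_0=\lceil H^4L\rceil$ visits are used only to compute the empirical variance $\hat v$ of $G(s')$. Set $\sigma^2=2\hat v+C_0$.
2. *Layers.* For each $t\in\{3H2^j:0\le j\le\log_2K\}$, start from $\Lambda_t=H^{-2}\mathrm{Id}$ and $\mathbf y_t=0$. Layer $t$ *covers* $z$ if $\|\phi(z)\|_{\Lambda_t^{-1}}\le1/t$. Each later visit $z$ is inserted into every layer that does not cover it:
$$\alpha=\frac1{t\|\phi(z)\|_{\Lambda_t^{-1}}},\qquad x=\alpha\phi(z),\qquad \Lambda_t\leftarrow\Lambda_t+xx^\top,\qquad \mathbf y_t\leftarrow\mathbf y_t+\alpha yx .$$
3. *Output.* If $t$ is the largest layer covering $z$, the estimate is $\hat g(z)=\phi(z)^\top\Lambda_t^{-1}\mathbf y_t$ and the width is $b(z)=C_1\sigma L/t$. If no layer covers $z$, or the warm-up is unfinished, then $\hat g(z)=0$ and $b(z)=\infty$.

FFI has a parameter $\beta\ge\nu$. Let $w$ be the smallest number $2^{-l}$ with $w^{2\beta+d}\ge1/(HK)$. Actions are restricted to a finite grid $\mathcal A_K$ of mesh $(KH)^{-1/\nu_0}$. Start from $Q_h^1\equiv H$. In episode $k$, set $V_h^k=\max_{a\in\mathcal A_K}Q_h^k(\cdot,a)$ and play the greedy policy.

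Each pair $(h,I)$ has a *slow* clock with tolerance $1$ and a *fast* clock with tolerance $1/H$. Let $U$, respectively $W$, be the function $V_{h+1}^\tau$, where $\tau$ is the first visit of the current slow, respectively fast, period. Two runs are maintained.

- Run 1 has $(\iota,G)=(1,U)$. It restarts with each slow period.
- Run 2 has $(\iota,G)=(0,W-U)$. It restarts with each period of either clock.

After episode $k$, for each $h$, the visit is passed to both runs of the visited leaf. On that leaf we set
$$Q_h^{k+1}=0\vee\big(Q_h^k\wedge(\hat g_1+\hat g_2+b_1+b_2)\big), \tag{2}$$
and the clocks are then updated. Elsewhere $Q_h^{k+1}=Q_h^k$. For fixed $\nu$ and $d$, the running time is polynomial in $K$ and $H$.

## 3. Main results

### 3.1. Regret rates for FFI.

In both theorems, $B_0$ and $K_0$ are large enough constants and $\kappa=8(2\beta+d)/(\nu\wedge1)$.

**Theorem 1.** *Let $\nu>0$, $\beta=\nu$ and $\gamma=\nu/(2\nu+d)$. For $B\ge B_0$ and $K\ge K_0\vee H^\kappa$,*
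$$H^{2-\gamma}K^{1-\gamma}\ \lesssim\ \mathcal R\big(\mathcal H(\nu,B)\big)\ \lesssim\ H^{2-\gamma}K^{1-\gamma}\log^2K .$$
*FFI attains the upper bound.*

The exponent $1-\gamma=(\nu+d)/(2\nu+d)$ is that of Hölder bandits. It is strictly smaller than the exponent of [14] for every $\nu$, and than the Lipschitz exponent for every $\nu>1$. For $K<H^\kappa$, the trivial bound $HK$ is at most $H^{1+\kappa\gamma}K^{1-\gamma}$. So the optimal exponent in $K$ holds for all $K$ with a factor polynomial in $H$.

### 3.2. Extension to Matérn kernels.

A Sobolev function can be as rough as a $\nu$-Hölder function on a few leaves, but not on all of them. From the second step onwards, the state has a bounded density and rarely falls on those leaves. The initial states, however, may concentrate on them. We therefore run FFI with $\beta=\nu+d_S/2$ at steps $h\ge2$ and grow a tree at step 1.

The *active nodes* form a dyadic partition of $\mathcal S$, initially $\{\mathcal S\}$. A node $c$ of side $u$ is replaced by its $2^{d_S}$ children once it has received
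$$N(u)=\big\lceil\sqrt K\,u^{-\nu-d_A/2}\big\rceil$$
initial states. Its leaves are the cubes $c\times c'$, where $c'\subset\mathcal A$ is dyadic of side $u$, and their features are given by (1) with $u$ in place of $w$.

Each such leaf starts afresh with a clock of tolerance 1. In a period whose first visit is $\tau$, it uses a *rough run* with $(\iota,G)=(1,V_2^\tau)$. A rough run is a run with $n_0=1$ and $\sigma=3H$. The first action maximizes $H\wedge(\hat g+b)$ over $\mathcal A_K$, with $b=\infty$ on leaves whose current period has no visit yet.

**Theorem 2.** *Let $\nu>0$, $\beta=\nu+d_S/2$, $\gamma_1=\beta/(2\beta+d)$ and $\gamma_2=\nu/(2\nu+d_A)$. Put*
$$\varrho=H^{2-\gamma_1}K^{1-\gamma_1}+HK^{1-\gamma_2}.$$
*For $B\ge B_0$ and $K\ge K_0\vee H^\kappa$,*
$$\varrho\ \lesssim\ \mathcal R\big(\mathcal M(\nu,B)\big)\ \lesssim\ \varrho\log^3K .$$
*The algorithm above attains the upper bound.*

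Both $\gamma_1$ and $\gamma_2$ exceed $\nu/(2\nu+d)$. The benchmark $K^{(\nu+d)/(2\nu+d)}$ is therefore never sharp when $d_S\ge1$. This agrees with the bandit lower bound of [17], in which the learner chooses all $d$ coordinates. The second term of $\varrho$ has the larger exponent in $K$ exactly when $d_A>2\nu$.

## 4. Discussion.

Aggregation raises the approximation order of a tree and keeps the number of parameters per leaf bounded. We use the forest one leaf at a time, where it spans the same space as the local polynomials of [14]. The improvement over that work comes from the clocks, which make the statistical cost of the forest $\sqrt{MK}$, as for a table with $M$ entries.

The results have several limits. The logarithmic factors and the exponent $\kappa$ are not optimized, and the constants grow at least exponentially with $d$. The algorithm needs $\nu$ and $B$. Smoothness of $P_hV$ for all bounded $V$ excludes deterministic dynamics. Finally, the question of [21] is posed for general kernels, and we answer it for the Matérn family only.

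## 5. Proofs

### 5.1. Link with spline spaces

For a cube $I$, define the local approximation error
$$e_h(I)=E(r_h,I)+\sup_{|G|\le H}E(P_hG,I).$$

**Lemma 1.** *(i) Suppose $|g|\le\Gamma$ and $[g]_\nu\lesssim\Gamma$. For every dyadic cube $I$ there is $\theta\in\mathbb R^D$ with $\|\theta\|_\infty\lesssim\Gamma$ and $\sup_I|g-\theta\cdot\phi|=E(g,I)$. Moreover $|g(z)-g(z')|\lesssim\Gamma\|z-z'\|_\infty^{\nu_0}$.*

*(ii) We have $\mathcal M(\nu,B)\subset\mathcal H(\nu,CB)$. In $\mathcal M(\nu,B)$, the densities satisfy $p_h\lesssim1$, and*
$$\sum_{I\ \text{dyadic of side }u}e_h(I)^2\lesssim H^2u^{2\nu}. \tag{3}$$

*Proof.* (i) Let $\chi=\mathbf 1_{[0,1)}$. Each shift in (1) is a convolution with $\chi$ in every coordinate, so
$$F_\theta(z)=\sum_j\theta_j\prod_{i=1}^d\chi^{*(m+1)}(z_i/w-j_i).$$
The $m+1$ integer translates of the B-spline $\chi^{*(m+1)}$ that are nonzero on $(0,1)$ form a basis of the polynomials of degree at most $m$ there [6]. Hence the best polynomial approximation of $g$ on $I$ has the form $\theta\cdot\phi$. It is bounded by $2\Gamma$, so rescaling $I$ and using equivalence of norms gives $\|\theta\|_\infty\lesssim\Gamma$.

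Let $u=\|z-z'\|_\infty$ and take a cube of side $\sqrt u$ in $\mathcal Z$ containing both points. On it, $g$ is within $C\Gamma u^{\nu/2}$ of a polynomial bounded by $2\Gamma$. By Markov's inequality this polynomial has gradient $O(\Gamma/\sqrt u)$. Thus $|g(z)-g(z')|\lesssim\Gamma(u^{\nu/2}+u^{1/2})$.

(ii) On a cube $I$ of side $u$, the Bramble–Hilbert inequality [7] and the Sobolev embedding give $E(f,I)\lesssim u^\nu|f|_I$. Here $|f|_I$ is the top-order $W_2^{\nu+d/2}(I)$ seminorm. Its square is superadditive over disjoint cubes. So a function of norm at most $B$ satisfies $[f]_\nu\lesssim1$, $\|f\|_\infty\lesssim1$ and $\sum_IE(f,I)^2\lesssim u^{2\nu}$. Since $E(\cdot,I)$ is a seminorm,
$$E(P_hG,I)\le\|G\|_\infty\int E\big(p_h(s'\mid\cdot),I\big)\,ds'.$$
This gives the inclusion, and Minkowski's inequality gives (3). ∎

Let $\bar e_h(s)$ be the maximum of $e_h(I)$ over the leaves of side $w$ that meet $\{s\}\times\mathcal A$. In the Hölder class, $\bar e_h\lesssim Hw^\nu$ everywhere. In the Matérn class, (3) and Cauchy–Schwarz over the $w^{-d_S}$ state cubes give $\int\bar e_h\lesssim Hw^{\nu+d_S/2}$. In both cases,
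$$P_h\bar e_{h+1}\le\eta:=CHw^\beta\qquad(h<H). \tag{4}$$
In the Hölder class we may also assume $\bar e_1\le\eta$.

### 5.2. Proofs of main results

The condition $K\ge H^\kappa$ gives $w^{\nu_0}\lesssim H^{-4}$ and $L\asymp\log K$.

Let $V_h^\circ$ be the optimal values when actions are restricted to $\mathcal A_K$, and let $Q_h^\circ=r_h+P_hV_{h+1}^\circ$. By Lemma 1(i), replacing an action by the nearest grid point changes $Q_h^*$ by $O(1/K)$. Hence $V_1^*-V_1^\circ\lesssim H/K$, and the grid adds $O(H)$ to the regret. Note also that $V_h^{\pi_k}\le V_h^\circ$.

At most two runs begin at each of the $KH$ visits. So the conclusions of Lemma 3 hold for all runs on an event $\mathcal G$ with $\mathbb P(\mathcal G^c)\le2(KH)^{-2}$. On $\mathcal G$, every run satisfies
$$|\hat g-g|\le b+\tfrac\lambda2e_h(I),\qquad \lambda=C\sqrt L. \tag{5}$$

**Proof of the upper bound in Theorem 1.** Let $h_0$ be the first step at which FFI is used. Here $h_0=1$. Parts 1 to 4 also apply to Theorem 2, with $h_0=2$.

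*1) Approximate optimism.* On $\mathcal G$, for $h\ge h_0$ and $k\le K+1$,
$$Q_h^k(s,a)\ge Q_h^\circ(s,a)-\lambda\bar e_h(s)-\lambda\eta(H-h). \tag{6}$$
This is clear for $k=1$. By (5), the new candidate in (2) is at least $r_h+P_hW-\lambda e_h(I)$. The function $W$ is an earlier estimate, so the induction hypothesis and (4) give $P_hW\ge P_hV_{h+1}^\circ-\lambda\eta(H-h)$. This proves (6). Consequently, for all $h\ge1$ and all $k$,
$$P_h\big(V_{h+1}^\circ-V_{h+1}^k\big)_+\le\xi:=\lambda H\eta. \tag{7}$$

*2) Cost of freezing.* Fix $h\ge h_0$ and work on $\mathcal G$. Abbreviate $z_k=z_h^k$, $P=P_h$, $V^k=V_{h+1}^k$ and $V^{\pi_k}=V_{h+1}^{\pi_k}$. Let $U_k,W_k$ be the frozen functions at visit $k$, and $I_k$ the visited leaf. Define
$$\mathsf P_h=\sum_kP(V^k-V^{\pi_k})(z_k),\qquad \mathsf E_h=\sum_ke_h(I_k),\qquad \mathsf V_h=\sum_k\operatorname{Var}_{h,z_k}(V^{\pi_k}).$$
From (7) and $V^{\pi_k}\le V^\circ_{h+1}$,
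$$0\le\sum_kP(V^k-V^{K+1})(z_k)\le\mathsf P_h+K\xi,\qquad \sum_kP|V^k-V^{\pi_k}|(z_k)\le\mathsf P_h+2K\xi. \tag{8}$$
The functions $V^k$ decrease with $k$. Lemma 2, summed over the leaves, therefore gives
$$\sum_kP(W_k-V^k)(z_k)\le\frac{\mathsf P_h+K\xi}H+C\big(MH^2L+L\mathsf E_h\big), \tag{9}$$
$$\sum_kP(U_k-V^k)(z_k)\le\mathsf P_h+K\xi+C\big(MHL+L\mathsf E_h\big).$$
All four sums are $O(Y)$, where $Y=\mathsf P_h+2K\xi+MH^2L+L\mathsf E_h$.

*3) Sum of the widths.* Since $U_k\ge V^k$ and $W_k\ge V^k$,
$$\operatorname{Var}_{h,z_k}(U_k)\le2\operatorname{Var}_{h,z_k}(V^{\pi_k})+2H\,P\big[(U_k-V^k)+|V^k-V^{\pi_k}|\big](z_k),$$
$$\operatorname{Var}_{h,z_k}(W_k-U_k)\le H\,P\big[(U_k-V^k)+(W_k-V^k)\big](z_k).$$
Summed over $k$, these are $O(\mathsf V_h+HY)$ and $O(HY)$ respectively. By Lemma 2, step $h$ has $O(ML)$ runs of type 1 and $O(MHL)$ runs of type 2.

Let $\bar b_{1,k}$ and $\bar b_{2,k}$ be the widths at $z_k$ just before visit $k$, truncated at $H$. Lemma 3 and Cauchy–Schwarz over the runs give
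$$\sum_k(\bar b_{1,k}+\bar b_{2,k})\lesssim L^2\sqrt{M(HK+\mathsf V_h)}+L^2\sqrt{MH^2Y}+MH^6L^2. \tag{10}$$

*4) Recursion over the steps.* We claim that
$$Q_h^k(z_k)\le(r_h+PW_k)(z_k)+2\bar b_{1,k}+2\bar b_{2,k}+\lambda e_h(I_k).$$
If either width is at least $H$, this is trivial. Otherwise the previous visit to the leaf belongs to both current runs, and the claim follows from (2) and (5).

Put $\delta_h^k=(V_h^k-V_h^{\pi_k})(s_h^k)$, which equals $Q_h^k(z_k)-(r_h+PV^{\pi_k})(z_k)$. Sum the claim over $k$ and use (9) and (10). Bound the middle term of (10) by means of $CL^2\sqrt{MH^2Y}\le Y/H+C^2L^4MH^3$. On $\mathcal G$ we obtain
$$\sum_k\delta_h^k\le\Big(1+\frac2H\Big)\mathsf P_h+C\Big[L^2\sqrt{M(HK+\mathsf V_h)}+L\mathsf E_h+\lambda\eta K+L^4H^6M\Big].$$
Outside $\mathcal G$, the same inequality holds after adding $3KH$ to the right side.

Let $\Delta_h=\mathbb E\sum_k\delta_h^k$. Then $\mathbb E\mathsf P_h=\Delta_{h+1}$, $\Delta_{H+1}=0$ and $\mathbb E\mathsf E_h\le K\eta$. Within an episode, the differences $V_{h+1}^{\pi_k}(s_{h+1}^k)-P_hV_{h+1}^{\pi_k}(z_h^k)$ are orthogonal. Their sum is $\sum_hr_h(z_h^k)-V_1^{\pi_k}(s_1^k)\in[-H,H]$. Hence $\sum_h\mathbb E\mathsf V_h\le KH^2$.

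We take expectations and iterate, using $(1+2/H)^H\le e^2$ together with the Jensen and Cauchy–Schwarz inequalities. This yields
$$\Delta_{h_0}\lesssim L^2H^{3/2}\sqrt{MK}+LH\eta K+L^4H^7M\lesssim L^2H^2Kw^\beta. \tag{11}$$
For the last step, note that $M\asymp HKw^{2\beta}$. Also $H^6w^\beta L^2\lesssim w^{\nu_0/2}L^2\lesssim1$, because $\beta\ge2\nu_0$ and $w^{\nu_0}\lesssim H^{-4}$.

*5) Conclusion.* In the Hölder class, (6) gives $V_1^\circ-V_1^k\le\xi$ on $\mathcal G$. Therefore
$$\mathbb E\,\mathrm{Reg}_K\le\Delta_1+K\xi+CH\lesssim L^2H^2Kw^\nu\asymp L^2H^{2-\gamma}K^{1-\gamma}.\qquad∎$$

**Proof of the upper bound in Theorem 2.** Inequalities (7) and (11) hold with $h_0=2$. It remains to treat the first step.

*1) Reduction to the nodes.* For a node $c$, let $n_c$ be the number of initial states it receives, and let $e_c$ be the maximum of $e_1(I)$ over its leaves. Work on $\mathcal G$, and suppose episode $k$ starts in $c$. By (5) and (7), the index $H\wedge(\hat g+b)$ is at least $Q_1^\circ-\lambda e_c-\xi$ at every action. At the played point $z_k$ it is at most $(r_1+P_1U_k)(z_k)+2\bar b_k+\lambda e_c$, where $U_k$ is the frozen function and $\bar b_k$ the truncated width. Thus
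$$(V_1^\circ-V_1^{\pi_k})(s_1^k)\le2\bar b_k+2\lambda e_c+\xi+P_1(U_k-V_2^k)(z_k)+P_1(V_2^k-V_2^{\pi_k})(z_k).$$
A node of side $u_c$ has $u_c^{-d_A}$ leaves and $O(Lu_c^{-d_A})$ runs. Sum over $k$ and apply Lemma 2 with $\rho=1$, Lemma 3, and (8), which holds for $h=1$ too. We get
$$\sum_k(V_1^\circ-V_1^{\pi_k})(s_1^k)\le2\mathsf P_1+2K\xi+CL^2\sum_c\Big[H\sqrt{u_c^{-d_A}n_c}+e_cn_c+H^5u_c^{-d_A}\Big]. \tag{12}$$

*2) Sum over one level.* Let $M_u$ be the number of nodes of side $u$ ever created, and put $F_u=(KM_uu^{-d_A})^{1/2}$. Over these nodes, $\sum_cn_c\le K$ and $n_c\le N(u)$. Cauchy–Schwarz and (3) give
$$\sum_c\sqrt{u^{-d_A}n_c}\le F_u,\qquad \sum_ce_cn_c\lesssim N(u)\sqrt{M_u}\,Hu^\nu\lesssim HF_u,\qquad \sum_cu^{-d_A}=F_u^2/K .$$
Every node other than the root has a parent that received $N(2u)\asymp N(u)$ states. So $M_u\lesssim u^{-d_S}\wedge K/N(u)$, that is,
$$F_u\lesssim\min\big(K^{1/2}u^{-d/2},\ K^{3/4}u^{\nu/2-d_A/4}\big).$$
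Let $u_1=K^{-1/(2\beta+d)}$ and $u_2=K^{-1/(2\nu+d_A)}\le u_1$. No node of side less than $u_2$ is split, so all sides are at least $u_2/2$.

For $u\ge u_1$, the first bound is at most $K^{1-\gamma_1}$. The second bound is monotone in $u$, and equals $K^{1-\gamma_1}$ at $u_1$ and $K^{1-\gamma_2}$ at $u_2$. Hence $F_u\lesssim F:=K^{1-\gamma_1}+K^{1-\gamma_2}$ at every level. Moreover $H^4F\lesssim K$, because $K\ge H^\kappa$.

*3) Conclusion.* There are $O(L)$ levels, so the last term of (12) is $O(L^3HF)$. Since $\mathbb E\mathsf P_1=\Delta_2$, (11) gives
$$\mathbb E\,\mathrm{Reg}_K\lesssim L^2H^2Kw^\beta+L^3HF\lesssim L^3\varrho.\qquad∎$$

**Proof of the lower bounds in Theorems 1 and 2.**

*1) Construction.* Let $\mathcal S_+=\{s^{(1)}<1/2\}$ and $\mathcal S_-=\{s^{(1)}\ge3/4\}$, where $s^{(1)}$ is the first coordinate. Fix a smooth $\psi:\mathcal S\to[0,1]$ equal to 1 on $\mathcal S_+$ and to 0 on $\mathcal S_-$. The reward is $\psi(s)$. The next state is uniform on $\mathcal S_+$ with probability $q_h(z)$, and uniform on $\mathcal S_-$ otherwise. Initial states are independent and uniform on $\mathcal S_+$.

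Take $w$ as in Section 2.3 and $\varepsilon=c_0w^\beta$, with $c_0$ small enough that $\varepsilon\le1/(2H)$. There are $M_S=w^{-d_S}/2$ state cubes $c\subset\mathcal S_+$ and $M_A=w^{-d_A}$ action cubes $j$.

Fix a smooth function with values in $[0,1]$, supported in $(0,1)^d$ and equal to 1 on $[1/4,3/4]^d$. Let $\Psi_{c,j}$ be its rescaling to the leaf $c\times j$. Choose action cubes $j(h,c)$ independently and uniformly, and set
$$q_h(z)=(1-1/H)\,\psi(s)+\varepsilon\sum_c\Psi_{c,j(h,c)}(z).$$

When $\beta=\nu$, the perturbation has $[\cdot]_\nu\lesssim c_0$. To see this, use Taylor's formula on cubes of side at most $w$ and the zero polynomial on larger cubes.

For every integer $i$, the $W_2^i$ norm of the perturbation is $O(\varepsilon w^{d_A/2-i})$. By interpolation, its $W_2^{\nu+d/2}$ norm is $O(\varepsilon w^{-\nu-d_S/2})$, which is $O(c_0)$ when $\beta=\nu+d_S/2$. In both cases the MDP belongs to the required class for $B\ge B_0$.

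*2) Cost of a mistake.* Under any policy, the state at step $h$ lies in $\mathcal S_+$ with probability at least $1/4$, and is then uniform on it. The mean of $V_{h+1}^*$ over $\mathcal S_+$ is at least $(H-h)/4$, and $V_{h+1}^*=0$ on $\mathcal S_-$.

The expected regret equals $\mathbb E\sum_{k,h}\big(V_h^*(s_h^k)-Q_h^*(z_h^k)\big)$. For $h\le H/2$, a term is at least $\varepsilon H/8$ whenever $s_h^k$ lies in the central half-size cube of some $c$ and the action is outside $j(h,c)$. Put $\mu=K/M_S$, which is at least 1. For each $(h,c)$, the expected number of visits to that central cube is at least $2^{-d_S-2}\mu$.

*3) Information bound.* Fix $(h,c)$ and all the other choices. Let $\mathbb P_j$ be the law of the data when $j(h,c)=j$, and $\mathbb P_0$ the law when this bump is removed. Let $N_j$ count the visits to the leaf $c\times j$ at step $h$. Under each law, $\sum_jN_j$ is stochastically dominated by a binomial variable of mean $\mu$, so its second moment is at most $2\mu^2$.

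On $\mathcal S_+$ we have $1-q_h\in[1/(2H),1/H]$. Hence $\mathrm{KL}(\mathbb P_0\|\mathbb P_j)\le4H\varepsilon^2\,\mathbb E_0N_j$. The squared Hellinger distance is at most the Kullback–Leibler divergence, so Cauchy–Schwarz gives
$$\mathbb E_jN_j\le\mathbb E_0N_j+\big(2\mathbb E_jN_j^2+2\mathbb E_0N_j^2\big)^{1/2}\,\mathrm{KL}(\mathbb P_0\|\mathbb P_j)^{1/2}.$$
Averaging over $j$,
$$\frac1{M_A}\sum_j\mathbb E_jN_j\le\frac\mu{M_A}+C\mu\Big(\frac{H\varepsilon^2\mu}{M_A}\Big)^{1/2}\le\mu\big(M_A^{-1}+Cc_0\big).$$
For $c_0$ small and $K_0$ large, this is at most $2^{-d_S-3}\mu$. Summing over $c$ and $h\le H/2$, the average regret is $\gtrsim H^2\varepsilon K\asymp H^2K(HK)^{-\beta/(2\beta+d)}$. This proves the lower bound in Theorem 1 and the first term in Theorem 2.

*4) The second term of Theorem 2.* Now take $w^{2\nu+d_A}\asymp1/K$ and $\varepsilon=c_0w^\nu$. Start every episode at the centre of one state cube $c\subset\mathcal S_+$. Set $q_1=\psi/2+\varepsilon\Psi_{c,j}$ and $q_h=\psi$ for $h\ge2$. The single bump has Sobolev norm $O(c_0)$.

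Each first action outside $j$ costs $\varepsilon(H-1)$, and each visit to $c\times j$ contributes $O(\varepsilon^2)$ to the divergence. As in part 3, the average of $\mathbb E_jN_j$ is at most $K/M_A+CK(\varepsilon^2K/M_A)^{1/2}\le K/2$. The regret is therefore $\gtrsim H\varepsilon K\asymp HK^{1-\gamma_2}$. ∎

## 6. Supplementary materials.

### 6.1. Results on clocks.

The following lemma is deterministic.

**Lemma 2.** *Consider a clock with tolerance $\rho$ on $(h,I)$, with $n\le K$ visits at points $z_k$. It has $O(L/\rho)$ periods. Let $V^1\ge\dots\ge V^{K+1}$ be Borel functions with values in $[0,H]$, and let $\tau(k)$ be the first visit of the period containing $k$. Then, with both sums running over the visits,*
$$\sum_kP_h(V^{\tau(k)}-V^k)(z_k)\le\rho\sum_kP_h(V^k-V^{K+1})(z_k)+C\Big(\frac{HL}\rho+Ln\,e_h(I)\Big).$$

*Proof.* Closing a period replaces $A$ by $A(\mathrm{Id}+v\mathbf e_j^\top)$, where $\mathbf e_j$ is the $j$th basis vector and $v_j=c_j$. So $\det A$ is multiplied by $1+c_j\ge1+\rho$. Each column has norm at most $1+K$, so $\det A\le(1+K)^D$. Hence the number $J$ of periods is $O(L/\rho)$.

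Let $\tau_1<\dots<\tau_J$ be the first visits of the periods, and set $\tau_{J+1}=K+1$. Let $\mathcal P_i$ be the $i$th period without its closing visit, if it has one. Over $\mathcal P_i$, all the sums $c_j$ are below $\rho$.

During that period, each column $a_j$ is $\mathbf e_j$ plus a signed sum of earlier features, and each earlier visit enters at most one column. Writing $\phi(z_k)=\sum_j(A^{-1}\phi(z_k))_ja_j$, we obtain for every $\theta$
$$\sum_{k\in\mathcal P_i}|\theta\cdot\phi(z_k)|\le\rho\sum_j|\theta\cdot a_j|\le\rho\Big(\|\theta\|_1+\sum_{k<\tau_i}|\theta\cdot\phi(z_k)|\Big). \tag{13}$$

Put $f_i=P_h(V^{\tau_i}-V^{\tau_{i+1}})$, so that $0\le f_i\le H$. By Lemma 1(i), $f_i$ is within $e_h(I)$ of some $\theta\cdot\phi$ on $I$, with $\|\theta\|_1\lesssim H$. Since $f_i$ is nonnegative, (13) gives
$$\sum_{k\in\mathcal P_i}f_i(z_k)\le|\mathcal P_i|\,e_h(I)+\rho\Big(CH+n\,e_h(I)+\sum_{k<\tau_i}f_i(z_k)\Big).$$
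For $k\in\mathcal P_i$, monotonicity gives $P_h(V^{\tau(k)}-V^k)\le f_i$. Each closing visit contributes at most $H$. Now sum over $i$. The last term telescopes:
$$\sum_i\sum_{k<\tau_i}f_i(z_k)=\sum_k\sum_{i:\,\tau_i>k}f_i(z_k)\le\sum_kP_h(V^k-V^{K+1})(z_k).$$
The other terms total at most $CJH+(1+\rho J)\,n\,e_h(I)$, and $\rho J\lesssim L$. ∎

### 6.2. Confidence bounds for runs.

**Lemma 3.** *Suppose $w^{\nu_0}\lesssim H^{-2}$, and let $C_0,C_1$ be large enough. Given the past at its first visit, a run on a leaf $I$ of side $w$ has the following properties with probability at least $1-(KH)^{-3}$.*

*(i) At all times and for all $z\in I$, $\ |\hat g(z)-g(z)|\le b(z)+C\sqrt L\,e_h(I)$.*

*(ii) If the run has visits $z_1,\dots,z_n$, and $b_i$ is its width just before the $i$th, then*
$$\sum_iH\wedge b_i(z_i)\lesssim H^5L+L^{3/2}\Big(n+\sum_i\operatorname{Var}_{h,z_i}(G)\Big)^{1/2}.$$

*The same holds for a rough run on a dyadic cube of any side, with $H^2n$ in place of the expression in parentheses.*

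*Proof.* Whether a visit belongs to the run, and its weight in each layer, are known before its outcome is observed. Martingale inequalities therefore apply to the successive visits.

*1) The warm-up.* By Azuma's inequality, with probability at least $1-\frac12(KH)^{-3}$, the warm-up averages of $G(s')$ and $G(s')^2$ are within $C/H$ and $C$ of the averages of their conditional means. By Lemma 1(i), $P_hG$ and $P_hG^2$ oscillate on $I$ by at most $CHw^{\nu_0}\lesssim1/H$ and $CH^2w^{\nu_0}\lesssim1$. Hence $|\hat v-\operatorname{Var}_{h,z}(G)|\le C$ for all $z\in I$.

We condition on this event. For $C_0$ large, the noise $\zeta=y-g(z)$ then has conditional variance at most $\sigma^2$, and
$$1\le\sigma^2\lesssim1+\operatorname{Var}_{h,z}(G)\qquad\text{for all }z\in I.$$
Also $|\zeta|\le3H$. For a rough run, the bounds $|\zeta|\le3H$ and $\operatorname{Var}(\zeta)\le\sigma^2$ hold without conditioning.

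*2) Size of a layer.* An inserted vector satisfies $\|x\|_{\Lambda_t^{-1}}=1/t$, so the insertion multiplies $\det\Lambda_t$ by $1+t^{-2}$. In total the determinant grows by a factor at most $(1+KH^2)^D$. So layer $t$ receives $n_t\lesssim t^2L$ insertions.

*3) The noise.* Fix a layer and let $S=\sum_i\alpha_i\zeta_ix_i$, the sum running over its insertions so far. Let $\mathcal N$ be a net of the Euclidean ball of radius $H$, with mesh $1/(4\sigma\sqrt{K+1})$. Then $\log|\mathcal N|\lesssim L$.

For $v\in\mathcal N$, put $v_i=(v\cdot x_i)\mathbf 1\{|v\cdot x_i|\le1/(3H)\}$. Since $e^u\le1+u+u^2$ for $|u|\le1$, the process $\exp\sum_i(v_i\alpha_i\zeta_i-\sigma^2v_i^2)$ is a supermartingale. By the maximal inequality and a union bound, with probability at least $1-\frac12(KH)^{-3}$,
$$\sum_iv_i\alpha_i\zeta_i\le\sigma^2\sum_iv_i^2+CL \tag{14}$$
at all times, for all layers and all $v\in\mathcal N$.

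At a given time, write $\Lambda=\Lambda_t$ and suppose $S\ne0$. The vector $v^*=\Lambda^{-1}S/(2\sigma\|S\|_{\Lambda^{-1}})$ satisfies $\|v^*\|_\Lambda=1/(2\sigma)$, so it lies in the ball. Since $\Lambda\preceq(K+1)\mathrm{Id}$, some $v\in\mathcal N$ has $\|v-v^*\|_\Lambda\le1/(4\sigma)$. Then
$$\|v\|_\Lambda\le1/\sigma\le1,\qquad v\cdot S\ge\|S\|_{\Lambda^{-1}}/(4\sigma).$$
Each $x_i$ has $\|x_i\|_{\Lambda^{-1}}\le1/t\le1/(3H)$, so $v_i=v\cdot x_i$ for all $i$. Also $\sigma^2\sum_iv_i^2\le\sigma^2\|v\|_\Lambda^2\le1$. Therefore (14) gives $\|S\|_{\Lambda^{-1}}\lesssim\sigma L$.

*4) Proof of (i).* Take $\theta$ from Lemma 1(i) for $g$, and put $\epsilon_i=g(z_i)-\theta\cdot\phi(z_i)$. Then $|\epsilon_i|\le e_h(I)$ and
$$\Lambda_t^{-1}\mathbf y_t-\theta=\Lambda_t^{-1}\Big(-H^{-2}\theta+\sum_i\alpha_i\epsilon_ix_i+S\Big).$$
In the norm $\|\cdot\|_{\Lambda_t^{-1}}$, the three terms in parentheses are at most $C$, $e_h(I)\sqrt{n_t}$ and $C\sigma L$. If layer $t$ covers $z$, part 2 gives
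$$|\hat g(z)-g(z)|\le\frac{C\sigma L+e_h(I)\sqrt{n_t}}t+e_h(I)\le\frac{C_1\sigma L}t+C\sqrt L\,e_h(I).$$

*5) Proof of (ii).* A visit after the warm-up that no layer covers is inserted into layer $3H$. So at most $n_0+CH^2L\lesssim H^4L$ visits have infinite width, and they contribute $O(H^5L)$.

For each other visit, let $t_i$ be the largest layer covering it. If $t_i=t$ is not the top layer, the visit is inserted into layer $2t$, so there are $O(t^2L)$ such visits. With $T=\sqrt{n/L}$, which lies below the top layer,
$$\sum_i\frac1{t_i}\le\frac nT+C\sum_{\text{layers }t<T}tL\lesssim\sqrt{nL}.$$
These visits thus contribute $O(L^{3/2}\sqrt{n\sigma^2})$. By part 1, $n\sigma^2\lesssim n+\sum_i\operatorname{Var}_{h,z_i}(G)$. For a rough run, $n\sigma^2=9H^2n$. ∎
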